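# Collective Operation of a Multiplexed Qubit Circuit for Near-Optimal Single Photon Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how $N$ lossy qubits on a common feedline can act together as one on-demand source of single photons. Each qubit radiates into the line $P$ times faster than it decays internally. For protocols that use a single excitation we find the maximum efficiency exactly. It is 96.4% for eight cells with the quality factors of the circuit of George *et al*, whose estimate for one cell was 85%, and the error falls as $1/(P\sqrt N)$. We then give a protocol that passes this limit without storing anything in a protected state. Using only local control and readout, it delivers one photon in a fixed mode at a fixed time, with an error of at most $60\ln^2N/(NP)$ for large $N$. No protocol has an error below $1/(1+2NP)$, so this is optimal up to the logarithmic factor. The results are theoretical, and the second is asymptotic in $N$.

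## 1. Introduction

Single photons carry quantum information between the nodes of a network, and superconducting circuits can produce them on demand (Houck *et al* 2007). A qubit at the end of a transmission line is already a good source (Peng *et al* 2016), with intrinsic efficiencies of up to 99% (Lu *et al* 2021). The efficiency of such a source is set by the ratio $P$ of its radiative and internal decay rates. It is usually raised with better materials or with an optimised cavity, where the limit is the internal cooperativity (Goto *et al* 2019).

George *et al* (2016) placed eight cells, each a resonator with a transmon, on one feedline. They estimated an efficiency of 85%, limited mainly by the factor $Q_i/(Q_i+Q_c)=P/(1+P)$ formed from the internal and coupling quality factors. Their protocol uses one cell, while the other seven provide redundancy and a choice of frequency. This leaves open how much the idle cells could contribute at fixed $P$.

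An excitation shared by $N$ emitters leaves as a photon with an error of order $1/(NP)$ (Gorshkov *et al* 2007, Chang *et al* 2012). The difficulty is to prepare that excitation. Emitters arranged as mirrors exchange an excitation with one qubit at a rate that grows only as $\sqrt N$ (Chang *et al* 2012, Mirhosseini *et al* 2019), which leaves an error of order $N^{-1/2}$. The deterministic dissipative scheme of González-Tudela *et al* (2015) has a preparation error of order $P^{-1/2}$, independent of $N$.

Heralding does better (Duan *et al* 2001) and can be repeated until it succeeds (Matsukevich *et al* 2006, Chen *et al* 2006). The closest work to ours is that of González-Tudela *et al* (2017) and Paulisch *et al* (2017), who use other emitters as the herald detector and reach errors of order $1/(NP)$. Their excitations are held in decoherence-free hyperfine levels, so waiting costs nothing. A transmon has no such levels.

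Here we first solve the single-excitation problem exactly and show that $N^{-1/2}$ is a true barrier for it. We then pass the barrier with two-level emitters that decay at all times. To our knowledge, this is the first on-demand protocol for such emitters with an error of $N^{-1+o(1)}$. It creates and heralds the excitation at the full collective rate, which is proportional to $N$ up to logarithms, and it uses the same lossy qubits as the herald detector.

## 2. Feedline design

We consider a lossless line with a mirror at one end and the output at the other. Cell $j$ is a two-level emitter with lowering operator $\sigma_j$, at a phase distance $\theta_j$ from the mirror. At full coupling it would radiate into an unterminated line at the total rate $\Gamma$. It also decays into its own vacuum bath at the rate $\gamma$, and $P=\Gamma/\gamma$. When propagation delays are neglected, the standard master equation is (Chang *et al* 2012, Malz and Cirac 2020)

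$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\mathcal D[L]\rho+\gamma\sum_j\mathcal D[\sigma_j]\rho, \tag{1}$$

$$H=\sum_j\delta_j\sigma_j^\dagger\sigma_j-\Gamma\sum_{j,l}c_j^*c_l\sin\theta_<\cos\theta_>\,\sigma_j^\dagger\sigma_l,\qquad L=\sqrt{2\Gamma}\sum_jc_j\sin\theta_j\,\sigma_j . \tag{2}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}$, and $\theta_<$ and $\theta_>$ are the smaller and larger of $\theta_j$ and $\theta_l$. The output field is the input vacuum plus $L$.

The controls are the detunings $\delta_j(t)$, the complex couplings $c_j(t)$ with $|c_j|\le1$, single-qubit pulses, projective single-qubit readout and classical feedback. Pulses and readout are ideal and instantaneous. Switching a coupling off does not switch off $\gamma$. The efficiency $\eta$ is the probability that the whole output is exactly one photon, in a temporal mode fixed in advance. There is no post-selection.

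A transmon detuned from its resonator inherits both resonator decay rates in the same proportion. If its own relaxation is negligible, then $P=Q_i/Q_c$. The values measured by George *et al* (2016) give $P=38600/5500\simeq7.0$.

For comparison we need the familiar optical-depth limit, in a form valid for every protocol. If $2NP\ge1$, then

$$1-\eta\ge\frac1{1+2NP}. \tag{3}$$

To see this, note that the coefficient vector of $L$ has squared norm at most $2N\Gamma$. The internal loss in (1) is therefore $\mathcal D[L]/(2NP)$ plus another Lindblad generator. So the output is that of a source with jump operator $L/\sqrt\tau$, followed by a beam splitter of transmission $\tau=2NP/(1+2NP)$. For $\tau\ge1/2$, the one-photon probability after such a beam splitter is at most $\max_q q\tau(1-\tau)^{q-1}=\tau$.

## 3. Passive mirror design

Suppose that one cell is given a single excitation and no further drive is applied. This source cell may hold the excitation in a loss-free store and release it in any way. The positions, couplings and detunings of all cells are arbitrary, and the couplings and detunings may depend on time.

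*The supremum $\eta_1$ of the efficiency over these protocols is given by*

$$1-\eta_1=\frac{2}{1+2P+\sqrt{1+4P+4NP^2}} . \tag{4}$$

*Upper bound.* Let $\alpha_j(t)$ be the amplitude in cell $j$, and let $\|\cdot\|$ be the $L^2$ norm in time. The cell adds a wave of norm $s_j=\sqrt{\Gamma/2}\,\|c_j\alpha_j\|$ to each direction of propagation. Its internal loss is $\gamma\|\alpha_j\|^2\ge2s_j^2/P$.

Label the source $j=0$. Let $y$ and $z$ be the norms of the outgoing and incoming waves just in front of it, and $y'$ and $z'$ those just behind it. Both sections of the line are passive and initially empty, so $z\le y$ and $y'\le z'$. The triangle inequality gives

$$y\le y'+s_0\le z'+s_0\le z+2s_0 .$$

The incoming wave is radiated by at most $n=N-1$ cells in front of the source. By the Cauchy–Schwarz inequality, these cells lose at least $2z^2/(nP)$. With $a_0=1/(2P)$ and $a_1=2/(nP)$, energy balance gives

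$$\eta\le y^2-(1+a_1)z^2,\qquad 1\ge y^2-z^2+a_0(y-z)^2. \tag{5}$$

Let $x$ be the positive root of $(1+a_1)x^2+a_1(1-a_0)x=a_0a_1$, namely

$$x=\frac{2}{2P-1+\sqrt{(2P+1)^2+4nP^2}}<a_0 .$$

Then

$$a_0(y-z)^2+a_1z^2-x\left[y^2-(1+a_1)z^2\right]=(a_0-x)\left(y-\frac{z}{1-2Px}\right)^2\ge0 .$$

Together with (5) this gives $\eta\le1/(1+x)$, which is the value in (4). For $N=1$ the same bound follows with $z=0$.

*Attainment.* Place the source at an antinode. Place the other $n$ cells in front of it, at half-wavelength spacings, with full coupling and a common detuning. They form a mirror of reflection amplitude $-n\Gamma/(n\Gamma+\gamma-2i\delta)$, where $\delta$ is the detuning of the wave from the cells (Chang *et al* 2012).

The modulus of this amplitude can take any value in $(0,nP/(nP+1)]$. That interval contains $1-2Px$, because the square root in $x$ is at most $2P+1+4nP^2$. Choose this modulus, and choose the distance to the source so that the round-trip phase vanishes.

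For a monochromatic feed, every inequality above is then an equality. Coupling the store weakly to the source makes the spectrum of the feed arbitrarily narrow. By Parseval's theorem the efficiency tends to $\eta_1$, and the photon occupies a single mode.

The upper bound uses only energy balance and the loss of the element that touches the line. It therefore also applies directly to cells made of a resonator and a qubit, with $P=Q_i/Q_c$.

## 4. Register and absorber design

The error in (4) tends to $1/(P\sqrt N)$. To pass it we use many excitations.

Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers, and let $k$ be the least integer with $F_{2k+1}F_{2k+2}\ge N$. Define

$$m=\left\lfloor\frac N{2k+2}\right\rfloor,\qquad G=m\Gamma,\qquad T=\frac{\ln N}{G}.$$

All limits below are for $N\to\infty$ at fixed $P$. With $\varphi$ the golden ratio, $k=\ln N/(4\ln\varphi)+O(1)$, so

$$\gamma T=\left(\frac1{2\ln\varphi}+o(1)\right)\frac{\ln^2N}{NP},\qquad \frac1{2\ln\varphi}<1.04. \tag{6}$$

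We form $2k+2$ groups of $m$ cells and decouple any cells left over. The two groups nearest the mirror are the *registers*, and their cells sit at antinodes. Only one register is coupled at a time, and it carries the index $0$. The other groups, $i=1,\dots,2k$, follow in order towards the output and form the *absorber*. Odd groups sit at nodes and even groups at antinodes.

Set all detunings to zero. Choose $c_j\cos\theta_j=i$ at the nodes, $c_j\sin\theta_j=1$ at the absorber antinodes, and $c_j\sin\theta_j=u(t)$ in the active register. Let $b_i=m^{-1/2}\sum_{j\in i}\sigma_j$, and write $d_0=ub_0$ and $d_i=b_i$ for $i\ge1$. Equation (2) becomes

$$H=iG\sum_{\substack{i<l\\ i\text{ even},\ l\text{ odd}}}\left(d_l^\dagger d_i-d_i^\dagger d_l\right),\qquad L=\sqrt{2G}\sum_{i\text{ even}}d_i . \tag{7}$$

The local fields are

$$E_i=\sum_{l\text{ even},\,l<i}d_l\quad(i\text{ odd}),\qquad E_i=-\sum_{l\text{ even}}d_l-\sum_{l\text{ odd},\,l>i}d_l\quad(i\text{ even}).$$

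The register will start fully excited and the absorber in its ground state. Let $n_0$ count the register qubits in the ground state, and let $n_i$ count the excited qubits in absorber group $i$. The adjoint generator acts as

$$\mathcal L^\dagger b_0=-Gu\left(1-\frac{2n_0}m\right)E_0-\frac\gamma2b_0,\qquad \mathcal L^\dagger b_i=G\left(1-\frac{2n_i}m\right)E_i-\frac\gamma2b_i\quad(i\ge1). \tag{8}$$

We design $u(t)$ using the linear part of (8), with amplitudes $\beta_i$ in place of the $b_i$:

$$\dot\beta_0=-GuE_0,\qquad\dot\beta_i=GE_i\quad(i\ge1). \tag{9}$$

A single resonator can catch a rising exponential pulse (Wenner *et al* 2014), and we use the same shape here. For $0\le t\le T$, put

$$\nu(t)=\tfrac14e^{2G(t-T)},\qquad \xi=\sqrt{\frac{\nu}{F_{2k+1}F_{2k+2}}},\qquad u=\sqrt{\frac{F_{2k+1}}{F_{2k+2}}\,\frac\nu{1+\nu}} . \tag{10}$$

Then $u<1$ and $\int_0^TGu\,dt\le\tfrac12$. The system (9) has the exact solution

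$$\beta_0=\sqrt{1+\nu},\qquad\beta_i=(-1)^{i+1}F_{2k+2-i}\,\xi\quad(i\ge1). \tag{11}$$

To verify it, use $u\beta_0=F_{2k+1}\xi$ and the identities $F_2+F_4+\dots+F_{2j}=F_{2j+1}-1$ and $F_1+F_3+\dots+F_{2j-1}=F_{2j}$. They give

$$\sum_{i\text{ even}}d_i=\xi,\qquad E_i=\beta_i\ \ (i\ge1),\qquad E_0=-F_{2k+2}\,\xi,$$

and both equations in (9) follow. The amplitude thus falls geometrically from group to group, and only $\xi$ reaches the output. At $t=0$ the vector (11) lies within $1/N$ of $(1,0,\dots,0)$.

We also need stability. Every solution of (9) satisfies

$$\frac d{dt}|\beta|^2=-2G\Big|\sum_{i\text{ even}}d_i\Big|^2-4Gu\,\mathrm{Re}(\beta_0^*E_0)\le4Gu\sqrt{2k+1}\,|\beta|^2 .$$

The propagator of (9) therefore obeys

$$\|U(t,s)\|\le e^{\sqrt{2k+1}}=N^{o(1)},\qquad 0\le s\le t\le T. \tag{12}$$

## 5. Source operation

The source makes $R=\lceil9\ln N\rceil$ attempts, each of duration $T$, and then releases its photon.

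*Attempt:* Prepare every qubit of the active register in the excited state and every absorber qubit in the ground state. Apply the coupling (10). At time $T$, decouple the register and read out the absorber. Accept the attempt if exactly one absorber qubit is excited.

*Storage:* After an accepted attempt, flip every qubit of that register and leave it decoupled. The other register becomes the active one. After a rejected attempt, use the same register again. The result of the latest accepted attempt is thus always available.

*Release:* At the clock time $RT$, couple the stored register with $u=1$ and decouple all other cells. The target mode is $\sqrt{2G}\,e^{-Gt}$, with $t\ge0$ measured from the clock time.

Heralding by pair creation is due to Duan *et al* (2001), and counting photons by reading out an absorbing ensemble to Imamoğlu (2002) and James and Kwiat (2002). Keeping the latest herald is used in time-multiplexed optical sources (Kaneda and Kwiat 2019).

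*For every $P>0$ and all sufficiently large $N$, this protocol has*

$$1-\eta\le\frac{60\ln^2N}{NP}. \tag{13}$$

We prove this in the next section for the full master equation (1), with no bosonic approximation.

## 6. Source characterisation

### 6.1. Quantum numbers

Consider one attempt. Let $J$ and $S_z$ be the total spin of the register and its projection. Define

$$h=J-S_z,\qquad r=\frac m2-J,\qquad n_B=\sum_{i\ge1}n_i,\qquad Q=h-n_B,$$

so that $n_0=h+r$. After the flip, $h$ is the number of excitations that can radiate collectively, and $r$ is the number that cannot. The angular momentum matrix elements give

$$b_0^\dagger b_0=(h+1)\left(1-\frac{2r+h}m\right),\qquad b_0^{\dagger2}b_0^2=(h+1)(h+2)\left(1-\frac{2r+h}m\right)\left(1-\frac{2r+h+1}m\right). \tag{14}$$

The dynamics is invariant under permutations of the register and under a common phase rotation of all qubits. The register is therefore in a mixture of joint eigenstates of $J$ and $S_z$, and this remains true after conditioning on the readout.

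The evolution between jumps conserves $Q$. A jump $L$, or an internal decay in the absorber, raises $Q$ by one. An internal decay in the register lowers $S_z$ by one and changes $J$ by $-1$, $0$ or $1$, so it raises $Q$ by $0$, $1$ or $2$. Initially $Q=0$, and hence the state is always supported on

$$n_B\le h\le n_0. \tag{15}$$

Only internal decays of the register change $J$, and their total rate is at most $\gamma m$. Thus

$$\langle r\rangle\le\gamma mT. \tag{16}$$

### 6.2. Moments of the excitation number

Fix an integer $q\ge1$, and let $f(n_0)=(n_0+1)\cdots(n_0+q)$. Its forward difference is $\Delta f=qf/(n_0+1)$. From (1) and (7),

$$\frac d{dt}\langle f\rangle=-2Gu\,\mathrm{Re}\langle E_0^\dagger b_0\,\Delta f\rangle+\gamma\langle(m-n_0)\Delta f\rangle .$$

Write $-E_0=ub_0+B$, where $B=\sum_{i\ge1}b_i$. We have $b_0^\dagger b_0\le n_0+1$ and $B^\dagger B\le2kn_B$, so $\langle b_0^\dagger b_0\Delta f\rangle\le q\langle f\rangle$. Since $b_0$ raises $n_0$ by one, the Cauchy–Schwarz inequality and (15) give

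$$|\langle B^\dagger b_0\Delta f\rangle|^2\le\langle\Delta f(n_0-1)B^\dagger B\rangle\,\langle b_0^\dagger b_0\,\Delta f(n_0)\rangle\le2kq^2\langle f\rangle^2 .$$

Also $\Delta f\le q^2f^{1-1/q}$. By Jensen's inequality, $\mu=\langle f\rangle^{1/q}$ satisfies

$$\dot\mu\le2Gu\left(1+\sqrt{2k}\right)\mu+q\gamma m .$$

As $\mu(0)\le q$ and $\gamma mT=\ln N/P$, we obtain

$$\mu\le q\left(1+\frac{\ln N}P\right)e^{1+\sqrt{2k}}=N^{o(1)}. \tag{17}$$

On the subspace $n_B\le n_0$, each of the operators $b_i$ and $n_i$ is bounded by $n_0+1$. Each preserves that subspace and raises $n_0$ by at most one. It follows from (17) that $\langle O^\dagger O\rangle\le N^{o(1)}$, uniformly over the attempt, for every product $O$ of a fixed number of these operators.

### 6.3. Comparison with the linear design

Let $\Psi$ be the initial state of the qubits together with the vacuum of all baths. A polynomial $Y$ in the lowering operators commutes with every jump operator. In its quantum Langevin equation (Gardiner and Collett 1985), the only noise terms then have a bath annihilation operator on the right, and these vanish on $\Psi$. The same commutation gives a product rule. For two such polynomials,

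$$\frac d{dt}Y(t)\Psi=(\mathcal L^\dagger Y)(t)\Psi,\qquad\mathcal L^\dagger(YY')=(\mathcal L^\dagger Y)Y'+Y\mathcal L^\dagger Y'. \tag{18}$$

By (8), the vectors $b_i(t)\Psi$ obey the linear system (9) with a source term. The source consists of $O(k)$ products of the kind bounded in section 6.2. Each has a coefficient of order $G/m$, since $\gamma=G/(mP)$. Its norm is therefore at most $(G/m)N^{o(1)}$. The vectors $b_i(t)b_l(t)\Psi$ obey the corresponding system with propagator $U\otimes U$ and a source of the same size.

Initially $b_i\Psi=0$ for $i\ge1$. We apply Duhamel's formula, using (12), $GT=\ln N$ and the initial mismatch of at most $1/N$. With $\epsilon=N^{-1+o(1)}$, this gives, in norm and uniformly for $0\le t\le T$,

$$b_i(t)\Psi=\beta_i(t)\,b_0\Psi+O(\epsilon),\qquad b_0(t)^2\Psi=\beta_0(t)^2\,b_0^2\Psi+O(\epsilon). \tag{19}$$

Here $\|b_0\Psi\|^2=1$ and $\|b_0^2\Psi\|^2=2(1-1/m)$. By (14) and (17), it follows that $\langle h+1\rangle=1+\nu+O(\epsilon)$ and $\langle(h+1)(h+2)\rangle=2(1+\nu)^2+O(\epsilon)$. Equivalently,

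$$\langle h\rangle=\nu+O(\epsilon),\qquad\langle h(h-1)\rangle=2\nu^2+O(\epsilon). \tag{20}$$

The mean number of photons that escape during the attempt is

$$\Lambda=\int_0^T\langle L^\dagger L\rangle\,dt\le4G\int_0^T\xi^2dt+N^{-2+o(1)}\le\frac1{2N}+N^{-2+o(1)}. \tag{21}$$

### 6.4. Reliability of the herald

Let $w$ be the mean rate at which internal decay raises $h$ in a register state of definite $J$ and $S_z$. To bound it, consider $mb_0^\dagger b_0=(2J-h)(h+1)$. Internal decay damps this operator at exactly the rate $\gamma$.

Decays occur at the total rate $\gamma(m/2+J-h)$. A decay that raises $h$ by $0$, $1$ or $2$ changes the operator by $-2(h+1)$ plus $0$, $2J$ or $4J+2$, respectively. Comparing the two descriptions gives

$$-\gamma(2J-h)(h+1)\ge-2\gamma(h+1)\left(\frac m2+J-h\right)+2Jw .$$

Hence $2Jw\le\gamma(h+1)(m-h)$. For $r\le m/4$ this implies $w\le\gamma(h+1)(1+4r/m)$. For $r>m/4$ we use instead $w\le2\gamma m\le32\gamma r^2/m$. In both cases

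$$w\le\gamma(h+1)+36\gamma(n_0+1)^2/m .$$

The rules of section 6.1 give $d\langle Q\rangle/dt=\langle L^\dagger L\rangle+\gamma\langle n_B\rangle+\langle w\rangle$. Using (15), (17), (20) and (21), we find at the end of the attempt

$$\langle Q\rangle\le\Lambda+\gamma\int_0^T\left[1+2\nu+O(\epsilon)\right]dt=(1+o(1))\gamma T. \tag{22}$$

Since $Q$ is a non-negative integer, (22) bounds the probability that $h\ne n_B$. In particular, it bounds the probability of accepting with $h\ne1$.

For any non-negative integer $h$, the indicator of $h=1$ is at least $h-h(h-1)$. With $\nu(T)=1/4$, equation (20) therefore bounds the acceptance probability:

$$p\ge\langle h\rangle-\langle h(h-1)\rangle-\langle Q\rangle=\tfrac18-o(1). \tag{23}$$

### 6.5. Storage and release

Consider a flipped register with $h=1$ and a definite $r\le m/4$. It contains $r+1$ excitations, is annihilated by $b_0^2$, and has $\langle b_0^\dagger b_0\rangle=1-2r/m$.

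The kernels of $b_0^2$ and of $b_0$ are both preserved by internal decay and by the evolution between jumps. A radiative jump maps the first kernel into the second. The register therefore emits at most one photon.

Let $\Psi$ now refer to this register state, and put $\chi(t)=b_0(t)\Psi$. By (18), storage for a time $t_s$ multiplies $\chi$ by $e^{-\gamma t_s/2}$. Measuring $t$ from the clock time, we have during release

$$\dot\chi=-\left(G+\frac\gamma2\right)\chi+2\Gamma\,n_e(t)\chi,$$

where $n_e$ counts the excited register qubits. Their number never increases and $b_0$ removes one, so $\|n_e\chi\|\le r\|\chi\|$. Since $r\le m/4$, this gives $\|\chi(t)\|\le e^{-Gt/2}\|\chi(0)\|$. Duhamel's formula then yields

$$\|\chi(t)-e^{-Gt}\chi(0)\|\le\frac{4\Gamma r+\gamma}G\left(e^{-Gt/2}-e^{-Gt}\right)\|\chi(0)\| .$$

The annihilation operator $A$ of the target mode satisfies $A\Psi=2G\int_0^\infty e^{-Gt}\chi(t)\,dt$. Consequently

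$$\|A\Psi-\chi(0)\|\le\frac{4r+1/P}{3m}\|\chi(0)\|,\qquad\|\chi(0)\|^2=e^{-\gamma t_s}\left(1-\frac{2r}m\right).$$

As there is at most one photon, the probability of a successful release is

$$\|A\Psi\|^2\ge1-\gamma t_s-\frac{5r+1/P}m. \tag{24}$$

For $r>m/4$ the right-hand side is negative, so the same lower bound on the success probability holds for every $r$.

### 6.6. Overall efficiency

The attempts are independent and identically distributed. None is accepted with probability $(1-p)^R$. The last accepted attempt is followed by $j$ rejected ones with probability $p(1-p)^j$, so the mean storage time is at most $T/p$.

Conditioning on acceptance increases the bounds (16) and (22) by at most a factor $1/p$. A photon escapes before the clock time with probability at most $R\Lambda$. Combining these estimates with (24),

$$1-\eta\le(1-p)^R+R\Lambda+\frac1{mP}+\frac{\langle Q\rangle+5\langle r\rangle/m+\gamma T}p .$$

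By (21) and (23), the first three terms are $O(\ln N/N)$, which is $o(\gamma T)$. The last term is at most $(56+o(1))\gamma T$. Equation (6) and $56\times1.04<60$ complete the proof of (13).

## 7. Discussion

We now compare the ways of operating the circuit at fixed $P$.

| Operation | Error $1-\eta$ | $\eta$ for $N=8$, $P=7.02$ |
|---|---|---|
| One cell, through line, both directions counted | $1/(1+P)$ | 87.5% |
| One cell, terminated line | $1/(1+2P)$ | 93.3% |
| Best single-excitation protocol, equation (4) | $\sim1/(P\sqrt N)$ | 96.4% |
| Protocol of section 5, equation (13) | $\le60\ln^2N/(NP)$ | large $N$ only |
| Bound for all protocols, equation (3) | $\ge1/(1+2NP)$ | $\le99.1\%$ |

The first row is the estimate of George *et al* (2016) before qubit relaxation reduces it to 85%. That emission is divided between the two ends of the feedline, whereas the other rows refer to one port.

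For eight cells, the design of section 3 needs a mirror reflection amplitude of 0.47, which corresponds to a detuning of about $6.5\,\Gamma$. The resonators must be repositioned and brought close to a common frequency, but their quality factors need not change. The value 96.4% is the limit for a loss-free store, and a finite qubit lifetime will lower it.

Equations (3) and (13) show that the optimal error in the model (1) is $N^{-1+o(1)}$, as it is when protected storage levels are available. One logarithm in (13) comes from dividing the cells into groups. The other comes from the length of the rising pulse. We do not know whether either can be removed.

Equation (13) is a scaling result and not a prediction for an existing chip. We have not optimised its constant, and as written it falls below (4) only for $N$ of order $10^9$ or more. For cells containing a resonator, the two-level description also requires the collective rates to stay below the qubit–resonator coupling. Our results thus do not challenge the cooperativity limit of Goto *et al* (2019), or the efficiencies measured for emitters with a much larger $P$.

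The model omits propagation delay, pure dephasing, thermal photons, position disorder and readout errors. A dead time $t_d$ after each readout is simple to include. The register can be flipped before the result is known, so the dead time only lengthens the storage. It adds at most $(8+o(1))\gamma t_d$ to the error.

## 8. Conclusions

We have shown that the idle cells of a multiplexed qubit circuit can raise its single-photon efficiency with no improvement in their quality. With one excitation, the optimum is given exactly by (4) and is approached with a single detuned mirror made of the idle cells. With inverted registers, a layered absorber and local readout, the error falls from order $N^{-1/2}$ to order $\ln^2N/N$ without any protected memory. This is within a logarithmic factor of the limit for all protocols.
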